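\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ua}{\underline{a}}
\newcommand{\uz}{\underline{z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{A Short Proof of the Modularity of Correlators with Zero Modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Addabbo and Keller proved that torus correlators of a holomorphic vertex operator algebra with arbitrary zero modes inserted are quasi-Jacobi forms. We deduce their theorem from Zhu's results by a single application of the residue theorem. It gives a recursion relation that removes a zero mode, and whose coefficients come from powers of the Weierstrass zeta function. The same argument shows that the correlator has homogeneous weight once the zero modes are symmetrized.
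\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a holomorphic vertex operator algebra (VOA) of central charge $24p$. To states $a^i,b^j\in V$ one attaches the \emph{mixed correlator}
\begin{equation}\label{intro}
\Tr_V\, b^1_0\cdots b^r_0\, Y(\zeta_1^{L_0}a^1,\zeta_1)\cdots Y(\zeta_n^{L_0}a^n,\zeta_n)\,q^{L_0-p}\ ,
\qquad \zeta_j=e^{2\pi i z_j}\ ,\quad q=e^{2\pi i\tau}\ ,
\end{equation}
where $b_0$ is the zero mode of $b$. The cases $r=0$ and $n=0$ are known as \emph{full correlators} and \emph{zero mode correlators}. Full correlators are Jacobi forms of index $0$ by the work of Zhu \cite{Z}. The main theorem of Addabbo and Keller \cite[Theorem 3.4]{AK} says that every mixed correlator is a weakly holomorphic quasi-Jacobi form with a pole of order at most $p$ at the cusp. The purpose of this note is to give a short proof of that theorem.

The proof in \cite{AK} extends a recursion relation of Gaberdiel, Hartman and Jin \cite{GHJ} to zero modes that need not commute. Each mode of a vertex operator is moved around the trace, and the commutators are counted using descents of permutations and Stirling numbers. Summing over the modes produces a two-parameter family of functions $g^i_j$, which then have to be shown to be quasi-Jacobi forms. These steps take up three appendices.

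We replace them by two observations. First, zero modes are closed under commutators, so by polarization it is enough to treat powers of a single $b_0$. Second, in the presence of $e^{tb_0}$, translating a vertex operator by $\tau$ just applies $e^{-2\pi i t b[0]}$ to its state. This can be compensated by the function $P(z)$, essentially the Weierstrass zeta function, which satisfies $P(z+\tau)=P(z)+2\pi i$. The residue theorem then expresses a correlator with $r+1$ zero modes through correlators at the same points with at most $r$ zero modes. The coefficients are Laurent coefficients of powers of $P$, and so they are visibly quasi-Jacobi forms. We use only Zhu's results on full correlators and the classical properties of $P$.

The recursion also preserves weights. We therefore find that the average of (\ref{intro}) over the orderings of the zero modes is homogeneous, for arbitrary homogeneous states. This contains \cite[Proposition 4.4]{AK}, where all the states are required to lie in a heavy Heisenberg algebra.

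Several ingredients come from earlier work. Zero modes are treated as contour integrals on the torus in \cite{D,GHJ}. Multiplying by a polynomial in $P$ to turn such an integral into residues is the method of Oberdieck and Pixton \cite[Appendix A]{OP}, developed further by Li and Zhou \cite{LZ}; see also Goujard and M\"oller \cite{GM}. These papers show that iterated integrals of elliptic functions are quasi-modular of mixed weight, and \cite{OP,LZ} that the average over orderings has pure weight. Together with Zhu's theorem they offer another route to zero mode correlators, and they are the closest precedent for our argument. That route works in rings of quasi-elliptic functions with one variable for each zero mode, inverts a difference operator there, and needs a further argument for purity. Here the VOA supplies the translation operator in closed form, so one integration in one variable suffices. Our kernel $P^{k+1}/(k+1)$ is the holomorphic counterpart of the one that \cite{LZ} use for regularized surface integrals. Inserting the exponential of a zero mode is familiar in weight $1$ \cite{M,BKT}, and the reduction to powers is the usual symmetrization argument for enveloping algebras. For explicit transformation laws of correlators with powers of one zero mode, which we do not discuss, see \cite{ASSW,AK2,S}.

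Section~\ref{s:basics} collects the standard facts we need. The proof is in section~\ref{s:main}, and section~\ref{s:examples} compares the recursion with two known identities.

\section{Basics}\label{s:basics}

\subsection{Quasi-Jacobi forms}

Let $\cH$ be the upper half plane. Fourier expansions will be taken in the domain
\[
D_n=\{(\uz,\tau)\in\C^n\times\cH\ :\ \im z_1<\cdots<\im z_n<\im z_1+\im\tau\}\ .
\]
We need the definition used in \cite{AK} only for index $0$.

\begin{defn}
Let $\phi$ be meromorphic on $\C^n\times\cH$, with poles only where $z_i-z_j\in\Z+\Z\tau$ for some $i\ne j$. It is a \emph{weakly holomorphic quasi-Jacobi form} of weight $k$ and index $0$, with a pole of order at most $p$ at $\tau=i\infty$, if the following hold.
\begin{enumerate}
\item For $\gamma\in SL(2,\Z)$ with lower row $(c,d)$, the function $(c\tau+d)^{-k}\phi(\frac{\uz}{c\tau+d},\gamma\tau)$ is a polynomial in $\frac{c}{c\tau+d}$ and the $\frac{cz_j}{c\tau+d}$, with meromorphic coefficients independent of $\gamma$.
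\item For $\underline\lambda,\underline\mu\in\Z^n$, the function $\phi(\uz+\underline\lambda\tau+\underline\mu,\tau)$ is a polynomial in the $\lambda_j$, with meromorphic coefficients independent of $\underline\lambda$ and $\underline\mu$.
\item On $D_n$, $\phi$ is an absolutely convergent series in the monomials $q^\ell\zeta_1^{\nu_1}\cdots\zeta_n^{\nu_n}$ with integer exponents and $\ell\ge -p$.
\end{enumerate}
\end{defn}

A product of such forms is again one, with the weights and the bounds on the pole orders added. As in \cite{AK}, a finite sum of forms of different weights is also called a quasi-Jacobi form, and a form of a single weight is called \emph{homogeneous}.

\subsection{The function $P$}

Let $G_{2l}(\tau)=\sum_m\sum'_n(m\tau+n)^{-2l}$ be the Eisenstein series. They are power series in $q$. For $l\geq2$ they are modular of weight $2l$, while $(c\tau+d)^{-2}G_2(\gamma\tau)=G_2(\tau)-\frac{2\pi ic}{c\tau+d}$.

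Let $\wp_1$ be the Weierstrass zeta function of $\Z+\Z\tau$, and put
\[
P(z)=P(z,\tau):=G_2(\tau)z-\wp_1(z,\tau)\ .
\]
This is $\tilde P_1$ in the notation of \cite{AK}. Its poles are the lattice points, and it has the following classical properties \cite[Chapter 18]{L}, \cite[Section 3]{Z}:
\begin{gather}
P(z+1)=P(z)\ ,\qquad P(z+\tau)=P(z)+2\pi i\ ,\label{Pell}\\
P\Bigl(\frac{z}{c\tau+d},\gamma\tau\Bigr)=(c\tau+d)P(z,\tau)-2\pi icz\ ,\label{Pmod}\\
P(z)=\pi i+2\pi i\sum_{l\ge1}\frac{\zeta^l-q^l\zeta^{-l}}{1-q^l}\qquad(\zeta=e^{2\pi iz},\ 0<\im z<\im\tau)\ ,\label{Pq}\\
P(z)=-\frac1z+\sum_{l\ge1}G_{2l}(\tau)z^{2l-1}\qquad(z\text{ near }0)\ .\label{PLaurent}
\end{gather}
By (\ref{Pell})--(\ref{Pq}) and their $z$-derivatives, the functions
\begin{equation}\label{gens}
G_{2l}(\tau)\quad(l\ge1)\ ,\qquad P^{(m)}(z_j-z_1)\quad(m\ge0,\ 2\le j\le n)
\end{equation}
are quasi-Jacobi forms of weights $2l$ and $m+1$ with no pole at $\tau=i\infty$.

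For $1\le j\le n$ and $k\geq0$ define $Q^j_{k,m}(\uz,\tau)$ by the Laurent expansion at $w=z_j$,
\begin{equation}\label{Q}
\frac{P(w-z_1)^{k+1}}{k+1}=\sum_{m\ge -k-1}Q^j_{k,m}\,(w-z_j)^m\ .
\end{equation}
The coefficient of $(w-z_j)^m$ in $P(w-z_1)$ has weight $m+1$, by (\ref{PLaurent}) if $j=1$ and by Taylor's formula if $j>1$. Hence $Q^j_{k,m}$ is a polynomial in the functions (\ref{gens}), homogeneous of weight $k+m+1$.

\subsection{Correlators and Zhu's theorem}

Throughout, $V=\bigoplus_{N\ge0}V_N$ has central charge $24p$ and is holomorphic: it is rational and $C_2$-cofinite, and is its own unique irreducible module. We write
\[
\cY(a,z):=Y(\zeta^{L_0}a,\zeta)=\sum_{k\in\Z}a_k\zeta^{-k}\ ,\qquad Y(\zeta^{L_0}a,\zeta-1)=\sum_{m\in\Z}a[m]z^{-m-1}\ ,\qquad\zeta=e^{2\pi iz}\ .
\]
The modes $a[m]$ define Zhu's second VOA structure on $V$ \cite[Section 4.2]{Z}, whose grading operator is $L[0]$. If $a$ and $b$ have $L[0]$-weights $[h_a]$ and $[h_b]$, then $b[m]a$ has weight $[h_a]+[h_b]-m-1$, and it vanishes for large $m$.

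For $b\in V_h$ we have $2\pi i\,b[0]=\Res_x(1+x)^{h-1}Y(b,x)$. The commutator formula of $V$ therefore gives, for all $a,b\in V$,
\begin{equation}\label{comm}
[b_0,\cY(a,z)]=2\pi i\,\cY(b[0]a,z)\ ,\qquad [b_0,a_0]=2\pi i\,(b[0]a)_0\ .
\end{equation}

We abbreviate the list $(a^1,z_1),\ldots,(a^n,z_n)$ by $\ua$, and write $v[m]_j\,\ua$ for the same list with $a^j$ replaced by $v[m]a^j$. For a polynomial $O$ in zero modes put
\[
S(O;\ua):=\Tr_V\,O\,\cY(a^1,z_1)\cdots\cY(a^n,z_n)\,q^{L_0-p}\ ,\qquad S(\ua):=S(1;\ua)\ .
\]
We quote the following from \cite[Section 4, Theorem 5.3.2 and the comment after it]{Z}. It concerns full correlators only.

\begin{thm}[Zhu]\label{Zhu}\leavevmode
\begin{enumerate}
\item The series $S(\ua)$ converges absolutely on $D_n$. It extends to a meromorphic function on $\C^n\times\cH$ that is symmetric in the pairs $(a^j,z_j)$, is elliptic in each $z_j$, and has poles only where $z_i-z_j\in\Z+\Z\tau$ for some $i\neq j$.
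\item The Laurent expansion of $S((v,w),\ua)$ at $w=z_j$ is $\sum_{m\in\Z}S(v[m]_j\,\ua)(w-z_j)^{-m-1}$.
\item If the $a^j$ are $L[0]$-homogeneous, then $(\uz,\tau)\mapsto(\frac{\uz}{c\tau+d},\gamma\tau)$ multiplies $S(\ua)$ by $(c\tau+d)^{\sum_j[h_{a^j}]}$.
\end{enumerate}
\end{thm}

Mixed correlators also converge absolutely on $D_n$. Indeed, $S(b^1_0\cdots b^r_0;\ua)$ consists of those terms of $S((b^1,u_1),\ldots,(b^r,u_r),\ua)$ that do not depend on the $u_l$, and every point of $D_n$ can be completed to a point of $D_{r+n}$ by a choice of the $u_l$.

\section{Correlators with zero modes}\label{s:main}

\subsection{A recursion relation from residues}

Fix $n\ge1$ and $(\uz,\tau)\in D_n$, and write $X=\cY(a^1,z_1)\cdots\cY(a^n,z_n)$. A correlator $S(O;(v,w),\ua)$ converges for $w$ in the strip
\[
U=\{w:\im z_n-\im\tau<\im w<\im z_1\}\ .
\]
The points $z_1,\ldots,z_n$ lie between $U$ and $U+\tau$. We first record what happens when $w$ moves past them.

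\begin{lem}\label{lem}
The function $f(w)=S(O;(v,w),\ua)$ extends to a $1$-periodic meromorphic function on the strip $\im z_n-\im\tau<\im w<\im z_1+\im\tau$, with poles only at the points $z_j+\Z$. It satisfies
\begin{align}
f(w)&=\sum_{m\in\Z}S(O;v[m]_j\,\ua)\,(w-z_j)^{-m-1}&&\text{near }w=z_j\ ,\label{ope}\\
f(w+\tau)&=\Tr_V\,\cY(v,w)\,O\,X\,q^{L_0-p}&&\text{for }w\in U\ .\label{shift}
\end{align}
\end{lem}

\begin{proof}
For $O=1$ this is theorem~\ref{Zhu}, so let $O=b^1_0\cdots b^r_0$ with $r\geq1$. Choose horizontal segments of length $1$ in $U$ at heights $y_1<\cdots<y_r$. Integrate the full correlator $S((b^1,u_1),\ldots,(b^r,u_r),(v,w),\ua)$ over them, with $u_l$ on the $l$-th segment. By theorem~\ref{Zhu} the integral is $1$-periodic and holomorphic in $w$ for $y_r<\im w<y_1+\im\tau$, except at the points $z_j+\Z$. Integrating each Laurent coefficient at $z_j$ gives (\ref{ope}).

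For $y_r<\im w<\im z_1$ the integral equals $f(w)$. For $\im z_n<\im w<y_1+\im\tau$ it equals $S(O;\ua,(v,w))$, by the symmetry of full correlators. This last series converges on all of $U+\tau$, so the three functions glue to the required extension. Finally $\cY(v,w+\tau)q^{L_0}=q^{L_0}\cY(v,w)$, since $v_k$ has degree $-k$. For $w\in U$ we thus have $f(w+\tau)=\Tr_V\,OXq^{L_0-p}\,\cY(v,w)$. Cyclicity of the trace, applied term by term on the finite dimensional spaces $V_N$, gives (\ref{shift}).
\end{proof}

\begin{prop}\label{prop}
For all states $b,a^1,\ldots,a^n$ and all $r\ge0$,
\begin{equation}\label{rec}
S(b_0^{r+1};\ua)=-\sum_{j=1}^n\sum_{k=0}^r\binom rk\sum_{m\ge-k-1}Q^j_{k,m}\;S\bigl(b_0^{r-k};(b[0]^kb)[m]_j\,\ua\bigr)\ .
\end{equation}
Here the exponents on $b_0$ and $b[0]$ denote powers, and the sum over $m$ is finite.
\end{prop}

\begin{proof}
Define
\[
\Phi(s,w):=S\bigl(e^{tb_0};(e^{st\,b[0]}b,w),\ua\bigr)\ ,\qquad
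\Psi(w):=\int_0^{P(w-z_1)}\Phi(s,w)\,ds\ .
\]
These are formal power series in $t$, and we argue coefficient by coefficient. Each coefficient of $\Phi$ is a polynomial in $s$, continued in $w$ by lemma~\ref{lem}.

By (\ref{comm}) we have $\cY(v,w)e^{tb_0}=e^{tb_0}\cY(e^{-2\pi it\,b[0]}v,w)$. So (\ref{shift}) says that $\Phi(s,w+\tau)=\Phi(s-2\pi i,w)$ for $w\in U$. Together with $P(z+\tau)=P(z)+2\pi i$ this gives
\begin{equation}\label{diff}
\Psi(w+\tau)=\int_{-2\pi i}^{P(w-z_1)}\Phi(s,w)\,ds=\Psi(w)+\int_{-2\pi i}^0\Phi(s,w)\,ds\ .
\end{equation}

Let $C=[w_0,w_0+1]$ be a segment in $U$. Integration over $C$ replaces $\cY(v,w)$ by $v_0$. Since $b_0$ commutes with itself, (\ref{comm}) shows that $(b[0]^kb)_0=0$ for $k\ge1$. Hence $\int_C\Phi(s,w)\,dw=S(e^{tb_0}b_0;\ua)$ for every $s$. We now integrate (\ref{diff}) over $C$, and apply the residue theorem on the cylinder $\C/\Z$ between $C$ and $C+\tau$:
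\[
2\pi i\,S(e^{tb_0}b_0;\ua)=\int_{C+\tau}\Psi(w)\,dw-\int_C\Psi(w)\,dw=-2\pi i\sum_{j=1}^n\Res_{w=z_j}\Psi(w)\ .
\]
Comparing coefficients of $t^r/r!$, we obtain
\begin{equation}\label{resrec}
S(b_0^{r+1};\ua)=-\sum_{j=1}^n\sum_{k=0}^r\binom rk\Res_{w=z_j}\frac{P(w-z_1)^{k+1}}{k+1}\,S\bigl(b_0^{r-k};(b[0]^kb,w),\ua\bigr)\ .
\end{equation}
Inserting the expansions (\ref{Q}) and (\ref{ope}) gives (\ref{rec}).
\end{proof}

\subsection{Modularity of mixed correlators}

\begin{thm}\label{main}
Let $V$ be a holomorphic VOA of central charge $24p$. Let $a^1,\ldots,a^n$ and $b^1,\ldots,b^r$ be $L[0]$-homogeneous states, and put $K=\sum_j[h_{a^j}]+\sum_l[h_{b^l}]$. Then $S(b^1_0\cdots b^r_0;\ua)$ extends to a weakly holomorphic quasi-Jacobi form of index $0$, with weights at most $K$ and with a pole of order at most $p$ at $\tau=i\infty$. Its average over the $r!$ orderings of the zero modes is homogeneous of weight $K$.
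\end{thm}

\begin{proof}
We may assume $n\ge1$, since inserting the vacuum does not change a correlator. Let $\cJ_K$ be the span of all products of a monomial in the functions (\ref{gens}) with a full correlator of homogeneous states at $z_1,\ldots,z_n$, such that the weights add up to $K$. By theorem~\ref{Zhu}, its elements are quasi-Jacobi forms of weight $K$ and index $0$, with a pole of order at most $p$. For a set of indices $I$, let $B_I$ be the sum of the products of the $b^l_0$, $l\in I$, in all possible orders, with $B_\emptyset=1$. It suffices to prove that on $D_n$
\begin{equation}\label{claim}
S(B_{\{1,\ldots,r\}};\ua)\in\cJ_K\ ,\qquad S(b^1_0\cdots b^r_0;\ua)\in\sum_{K'\le K}\cJ_{K'}\ .
\end{equation}
Both statements are clear for $r=0$. Assume that they hold for at most $r$ zero modes and all homogeneous states, and consider $r+1$ zero modes, indexed by $R=\{1,\ldots,r+1\}$.

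Put $b=\sum_{l\in R}t_lb^l$ in (\ref{rec}) and take the coefficient of $t_1\cdots t_{r+1}$. On the left we get $S(B_R;\ua)$. On the right we get a finite linear combination of terms
\[
Q^j_{k,m}\,S(B_{R-I};v[m]_j\,\ua)\ ,\qquad v=b^{l_k}[0]\cdots b^{l_1}[0]\,b^{l_0}\ ,
\]
where $I=\{l_0,\ldots,l_k\}\subset R$ has $k+1$ elements. The state $v[m]a^j$ has weight $[h_{a^j}]+\sum_{l\in I}[h_{b^l}]-k-m-1$, so by induction this correlator lies in $\cJ_{K-k-m-1}$. As $Q^j_{k,m}$ has weight $k+m+1$, each term lies in $\cJ_K$. This proves the first statement.

By (\ref{comm}), exchanging two adjacent zero modes changes a correlator by a correlator with $r$ zero modes and total weight $K-1$. Hence $S(b^1_0\cdots b^{r+1}_0;\ua)$ differs from $S(B_R;\ua)/(r+1)!$ by a linear combination of such correlators. The second statement now follows by induction.
\end{proof}

\begin{cor}
Zero mode correlators are weakly holomorphic quasi-modular forms. More precisely, they lie in $\eta^{-24p}\,\C[G_2,G_4,G_6]$, where $\eta$ is the Dedekind eta function.
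\end{cor}

\begin{proof}
Take $n=1$ and $a^1=\mathbf 1$ in (\ref{claim}). Then only Eisenstein series occur in (\ref{gens}). A full one point correlator does not depend on $z_1$, and becomes a holomorphic modular form when multiplied by $\eta^{24p}$.
\end{proof}

If the $b^l_0$ commute with each other, then averaging changes nothing, and the correlator itself is homogeneous of weight $K$. No further condition on the $a^j$ is needed.

\section{Examples}\label{s:examples}

The following two cases are not used above. They serve as a check on signs and normalizations.

\subsection{One zero mode}
For $r=0$ and $n=1$, equations (\ref{rec}) and (\ref{PLaurent}) give
\[
\Tr_V\,b_0a_0\,q^{L_0-p}=\Tr_V\,(b[-1]a)_0\,q^{L_0-p}-\sum_{l\ge1}G_{2l}(\tau)\Tr_V\,(b[2l-1]a)_0\,q^{L_0-p}\ ,
\]
which is the identity of \cite[Proposition 4.3.5]{Z}.

\subsection{The conformal vector}
Take $b=\omega-p\mathbf 1$, and put $\theta=q\frac{d}{dq}$ and $\kappa=(2\pi i)^{-2}$. Inserting $b_0=L_0-p$ acts as $\theta$, and $\cY(b[0]v,w)=\kappa\,\partial_w\cY(v,w)$. Suppose that $a$ is a primary state of weight $h>0$ with $Z=S((a,0))\neq0$. The torus Ward identity reads $S((b,w),(a,0))=\theta Z+\kappa hP'(w)Z$. Equation (\ref{resrec}) with $r=1$ then becomes
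\[
\theta^2Z=\theta^2Z+\kappa hZ\Bigl(\theta G_2-\frac\kappa2\Res_{w=0}P(w)^2P''(w)\Bigr)\ .
\]
By (\ref{PLaurent}) the residue is $10G_4-2G_2^2$. We recover Ramanujan's equation $4\pi^2\,\theta G_2=G_2^2-5G_4$.

\begin{thebibliography}{99}

\bibitem{AK} D.~Addabbo and C.~A.~Keller, \emph{Modularity of vertex operator algebra correlators with zero modes}, arXiv:2411.08008.

\bibitem{AK2} D.~Addabbo and C.~A.~Keller, \emph{Heavy Heisenberg algebras, zero modes and modularity}, arXiv:2610.35749.

\bibitem{ASSW} S.~K.~Ashok, T.~Sengupta, A.~Sudhakar and G.~M.~T.~Watts, \emph{Universal modular properties of generalized Gibbs ensembles and chiral deformations}, arXiv:2603.28244.

\bibitem{BKT} K.~Bringmann, M.~Krauel and M.~P.~Tuite, \emph{Zhu reduction for Jacobi $n$-point functions and applications}, Trans. Amer. Math. Soc. \textbf{373} (2020), arXiv:1706.07596.

\bibitem{D} R.~Dijkgraaf, \emph{Chiral deformations of conformal field theories}, Nuclear Phys. B \textbf{493} (1997), arXiv:hep-th/9609022.

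\bibitem{GHJ} M.~R.~Gaberdiel, T.~Hartman and K.~Jin, \emph{Higher spin black holes from CFT}, JHEP \textbf{04} (2012) 103, arXiv:1203.0015.

\bibitem{GM} E.~Goujard and M.~M\"oller, \emph{Counting Feynman-like graphs: quasimodularity and Siegel--Veech weight}, J. Eur. Math. Soc. \textbf{22} (2020), arXiv:1609.01658.

\bibitem{L} S.~Lang, \emph{Elliptic functions}, 2nd ed., Graduate Texts in Mathematics 112, Springer, 1987.

\bibitem{LZ} S.~Li and J.~Zhou, \emph{Regularized integrals on elliptic curves and holomorphic anomaly equations}, Comm. Math. Phys. \textbf{401} (2023), arXiv:2205.14562.

\bibitem{M} M.~Miyamoto, \emph{A modular invariance on the theta functions defined on vertex operator algebras}, Duke Math. J. \textbf{101} (2000), 221--236.

\bibitem{OP} G.~Oberdieck and A.~Pixton, \emph{Holomorphic anomaly equations and the Igusa cusp form conjecture}, Invent. Math. \textbf{213} (2018), arXiv:1706.10100.

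\bibitem{S} T.~Sengupta, \emph{Modular properties of correlators in generalised Gibbs ensembles}, arXiv:2611.04636.

\bibitem{Z} Y.~Zhu, \emph{Modular invariance of characters of vertex operator algebras}, J. Amer. Math. Soc. \textbf{9} (1996), 237--302.

\end{thebibliography}

\end{document}
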